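\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ep}{\epsilon}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\avg}[1]{\langle #1 \rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Strongly coupled lattice QCD at finite density]{The Silver Blaze property and the onset of baryonic matter in strongly coupled $SU(N)$ lattice QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lattice QCD, chemical potential, Silver Blaze problem, baryon mass, master loop equation, first-order phase transition}
\subjclass[2020]{81T25, 81V05, 82B20, 82B26}

\begin{abstract}
This paper studies $SU(N)$ lattice QCD with one flavor of staggered quarks at real chemical potential, for large finite $N$, in any dimension $d\ge2$, uniformly down to zero quark mass. In a range of strong 't Hooft couplings that does not depend on $N$, the zero-temperature pressure is shown to be exactly constant up to a positive threshold, and the energy at baryon number $B$ is at least $cN|B|$. In a smaller range of couplings, depending on $N$, the whole zero-temperature equation of state is found. It has a first-order transition from the vacuum to saturated baryonic matter. The threshold and the surface tension that drive these results are obtained from a master loop equation with dynamical quarks.
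\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}
Quantum chromodynamics (QCD) is the gauge theory of quarks and gluons. On a lattice, its partition function is an explicit integral over finitely many unitary matrices. To describe matter instead of the vacuum, one gives the quarks a chemical potential $\mu$ \cite{hk83}. The integrand then becomes complex. This `sign problem' obstructs simulations, and it also removes the positivity on which most rigorous arguments depend.

Even the simplest expected feature of the theory is hard to see in the integral. At zero temperature, nothing should depend on $\mu$ until $N\mu$ reaches the least energy per baryon, where $N$ is the number of colors. This energy should be of order $N$ \cite{witten79}, and it should remain positive when the quark mass $m$ is zero. The task of deriving the independence of $\mu$ from the integral was named the `Silver Blaze problem' by Cohen~\cite{cohen03}, who explained it for $\mu$ below half the pion mass. Beyond that point it must come from cancellations between different gauge fields, as early simulations had already suggested \cite{barbour86}. The pion mass is expected to vanish with $m$, so for massless quarks the whole range of $\mu$ is of this second kind. The QCD mass inequalities \cite{nussinov83, weingarten83} do not help, since they bound the baryon mass from below only by a multiple of the pion mass.

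At strong coupling, physicists have a detailed picture, based on mean-field theory \cite{bdp92, dhk85} and on simulations of a representation by dimers and baryon loops \cite{ff10, flpu14, km89, rw84}. It predicts that the vacuum persists up to a critical $\mu$, and then gives way abruptly to a lattice filled with baryons. The rigorous results closest to this picture concern other regimes. Cluster expansions \cite{os78} apply to heavy quarks, and Faria da Veiga, O'Carroll and Schor \cite{fos04} used such methods to construct baryons. For massless quarks, Salmhofer and Seiler \cite{ss91} proved chiral long-range order at zero density and infinite coupling, for the groups $U(N)$ with $N\le4$, which have no baryons. See \cite{fg26} for recent work on four-fermion models. We know of no earlier proof, for massless dynamical quarks, of the Silver Blaze property, of a gap for baryons, or of a first-order transition in $\mu$.

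This paper proves all three at strong coupling, for one staggered flavor and all sufficiently large $N$. The first two hold in a range of 't Hooft couplings independent of $N$. The third is proved in a range that shrinks as $N$ grows. The results are about a fixed lattice, and they do not cover $N=3$.

The quantitative input comes from the method of Chatterjee \cite{chatterjee19}, who made the Makeenko--Migdal equations \cite{mm79} rigorous at finite $N$ and solved them at strong coupling. In that method, integration by parts in one edge variable expresses a product of Wilson loops through splittings, which lower an index, and through other terms, which are small. The resulting estimates do not depend on the volume. The method has been developed for pure gauge theories in \cite{jafarov16, lemoine26, ssz24}, among other papers. Here it is applied with the quark determinant in the measure. It shows that light quarks lower the energy of the vacuum by an amount of order $N$ per site, and it evaluates that amount. A baryon occupies all the quark states of a site and so forfeits this gain. Reflection positivity turns this observation into a convergent bound on sums over baryon trajectories, without any expansion of the vacuum itself.

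The model is defined in the next section, and the results are stated in Section~\ref{results}.

\section{Notation, terminology and lattice QCD at finite density}\label{not}
Fix $d\ge2$. Let $L,T\ge4$ be even, and let $\Lambda=(\zz/T\zz)\times(\zz/L\zz)^{d-1}$, with $V:=|\Lambda|$. Direction $0$ is `time', and $1/T$ is the temperature. The unit vectors are $e_0,\ldots,e_{d-1}$. We write $L_0=T$ and $L_\nu=L$ for $\nu\ge1$, and take $x_\nu\in\{0,\ldots,L_\nu-1\}$. A `slab' is the set of edges $\{x,x+e_0\}$ with a given value of $x_0$.

\subsection{The model}
A gauge field assigns a matrix $U_{xy}=U_{yx}^{-1}\in SU(N)$ to each pair of neighbors. For $\beta\ge0$, let
\[
S(U):=N\beta\sum_p\re\tr U_p\,,\qquad Y:=\int e^{S(U)}dU\,,
\]
where $U_p$ is the product around the plaquette $p$, and $dU$ is the product of Haar probability measures.

The staggered signs are $\eta_{x,x+e_\nu}=(-1)^{x_0+\cdots+x_{\nu-1}}$, with an extra factor $-1$ when $x_\nu=L_\nu-1$, and $\eta_{yx}=-\eta_{xy}$. Thus the quarks have antiperiodic boundary conditions. The Dirac operator $D_\mu$ is the $NV\times NV$ matrix with blocks
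\[
D_\mu(x,x\pm e_0)=e^{\pm\mu}\eta_{x,x\pm e_0}U_{x,x\pm e_0}\,,\qquad D_\mu(x,y)=\eta_{xy}U_{xy}\ \text{ for spatial neighbors,}
\]
and all other blocks zero. We write $D:=D_0$. This matrix is anti-Hermitian with norm at most $2d$, and its spectrum is symmetric because $\Lambda$ is bipartite.

The partition function and the pressure at quark mass $m\ge0$ are
\[
Z(\mu):=\int e^{S(U)}\det(D_\mu+m)\,dU\,,\qquad p(\mu):=\frac1V\log Z(\mu)\,.
\]
Let $Z:=Z(0)$. Lemma~\ref{sectors} will show that $Z(\mu)>0$, and that
\begin{equation}\label{canon}
Z(\mu)=\sum_{|B|\le L^{d-1}}Z_Be^{\mu NBT}
\end{equation}
with $Z_B\ge0$. The integer $B$ is the baryon number, and $p'(\mu)/N$ is the baryon density.

A `layered matching' is the set of all edges $\{x,x+e_\nu\}$ with $\nu$ fixed and $x_\nu$ of a fixed parity. Given one, let $Z^{\mathrm{cut}}$ be defined like $Z$, with the blocks of $D$ on these edges replaced by zero.

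\subsection{The tree free energy}
For real $r\ge2$ and $m\ge0$, define
\[
f_r(m):=\max_{u>0}\Bigl(\log(m+ru)-\frac r2\log(1+u^2)\Bigr)\,,\qquad f(m):=f_{2d}(m)\,.
\]
The maximizer solves $u(m+(r-1)u)=1$, so it lies in $(0,1]$. The function $f_r(m)$ is continuous, and is increasing in $m$. At the maximizer,
\[
\partial_rf_r=\frac{u^2}{1+u^2}-\frac12\log(1+u^2)>0\,.
\]
Since $f_2(0)=0$, it follows that
\begin{equation}\label{fpos}
f(m)\ge f(0)>0\,,\qquad \min_{0\le m\le1}\bigl(f_{2d}(m)-f_{2d-1}(m)\bigr)>0\,.
\end{equation}
In dimension four, $f(0)=\frac12(7\log7-6\log8)=0.572\ldots$

\section{Main results and a corollary}\label{results}
The first theorem says that the vacuum does not respond to the chemical potential below a threshold, and locates the threshold.

\begin{thm}[Main result: Silver Blaze property in the 't Hooft regime]\label{mainthm}
For every $0<\ep<f(0)$ there are $N_0$ and $\beta_0>0$, depending only on $d$ and $\ep$, such that the following hold for all $N\ge N_0$, $\beta\in[0,\beta_0]$, $m\in[0,1]$ and even $L,T\ge4$.
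\begin{enumerate}[\textup{(a)}]
\item If $|\mu|\le f(m)-\ep$, then $0\le p(\mu)-p(0)\le e^{-\ep NT/2}$.
\item For every real $\mu$, $\bigl|p(\mu)-p(0)-N(|\mu|-f(m))_+\bigr|\le\ep N+1$.
\end{enumerate}
\end{thm}

At zero temperature, part (a) makes the pressure exactly constant on an interval, at finite $N$ and even at $m=0$. By part (b), it ceases to be constant shortly after $f(m)$.

The lowest energy at baryon number $B$, measured from the ground state, is
\[
E_B:=\liminf_{T\to\infty}\Bigl(-\frac1T\log\frac{Z_B}{Z}\Bigr)\,.
\]

\begin{cor}[Baryons are massive when quarks are massless]\label{gap}
In the setting of Theorem~\ref{mainthm},
\[
E_B\ge(f(m)-\ep)N|B|\quad\text{for all $B$ and all even $L\ge4$.}
\]
The constant is sharp up to $2\ep$, since $E_B\le(f(m)+\ep)NB$ for $B=L^{d-1}$.
\end{cor}

The second theorem gives the exact equation of state. Let
\[
\mu_c(L,T):=\frac1{NV}\log\frac ZY\,.
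\]

\begin{thm}[First-order transition to saturated matter]\label{first}
There is $N_1(d)$ such that for each $N\ge N_1(d)$ there is $\beta_1(d,N)>0$ with the following property. For $\beta\in[0,\beta_1]$, $m\in[0,1]$, even $L,T\ge4$ and every real $\mu$,
\[
0\le p(\mu)-p(0)-N(|\mu|-\mu_c(L,T))_+\le\frac{\log2}T+2^{3-\min(L,T)}\,.
\]
As $L,T\to\infty$, the numbers $\mu_c(L,T)$ converge to some $\mu_c>0$, and $p(\mu)$ converges to
\[
p_\infty(\mu)=p_\infty(0)+N(|\mu|-\mu_c)_+\,.
\]
In particular, the baryon density jumps at $\mu_c$ from $0$ to one baryon per site.
\end{thm}

Both theorems rest on the following evaluation of the vacuum energy. Its first inequality gives the cost of a baryon, and its second gives the surface tension of baryonic matter.

\begin{thm}[Vacuum energy]\label{vac}
For every $\ep>0$ there are $N_2$ and $\beta_2>0$, depending only on $d$ and $\ep$, such that for $N\ge N_2$, $\beta\in[0,\beta_2]$, $m\in[0,1]$, even $L,T\ge4$ and any layered matching,
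\[
\Bigl|\frac1{NV}\log\frac ZY-f_{2d}(m)\Bigr|\le\ep\,,\qquad \frac1{NV}\log\frac{Z^{\mathrm{cut}}}Y\le f_{2d-1}(m)+\ep\,.
\]
\end{thm}

That the large $N$ theory at infinite coupling reduces to a computation on a tree is well known in physics \cite{km89, kmp83, ms83}. What we need is the uniformity in $m$ and in the volume, at finite $N$ and positive $\beta$.

Section~\ref{sketch} outlines the argument. Sections~\ref{loopsec} to~\ref{vacsec} prove Theorem~\ref{vac}. Theorem~\ref{mainthm} and Corollary~\ref{gap} are proved in Sections~\ref{linksec} and~\ref{mainsec}, and Theorem~\ref{first} in Section~\ref{firstsec}. Section~\ref{opensec} lists some open problems.

\section{Proof sketch}\label{sketch}
The first step is a master loop equation for the measure that includes the quark determinant. It implies that every non-trivial Wilson loop is small, so the Dirac operator has nearly the spectrum of a tree. This proves Theorem~\ref{vac} for $m$ bounded away from zero. A Lipschitz bound in $m$ extends it to $m=0$.

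Next, $Z(\mu)$ is written as a sum over integer labels on the edges. One label $k$ counts quarks. Another label $b$ is a conserved baryon flux, obtained by expanding the Haar measure of $SU(N)$ in powers of the determinant on $U(N)$. The terms have signs, but they satisfy a chessboard estimate. The chemical potential affects only those components of $b$ that wind around the time direction.

Consider a site through which $b$ flows. If almost $N$ quarks accompany the flux, the site is almost removed from the vacuum. By Theorem~\ref{vac}, this costs about $e^{-Nf(m)}$. Otherwise the gauge field must carry the missing color, in a representation whose Young diagram has a column of length of order $N$. At small $\beta$ this costs even more. Each step forward in time gains only $e^{N\mu}$, so the sum over winding trajectories converges for $\mu<f(m)-\ep$.

At $\mu=\mu_c$, a static baryon costs nothing, and the sum is controlled by surfaces instead. Vacuum sites next to a baryon have lost an edge, which is expensive by the second inequality of Theorem~\ref{vac}. The exclusion principle forbids small bubbles inside saturated matter. Hence all the relevant surfaces are large, and they do not contribute to the limiting pressure.

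\section{The master loop equation with dynamical quarks}\label{loopsec}
A `loop' is a non-empty closed path with no backtracks, including between its last and first steps. For a closed path $\gamma$, let $U_\gamma$ be the product of the edge matrices along it, and $W_\gamma:=\tr U_\gamma$. Erasing backtracks reduces $\gamma$ either to the empty path or to a loop $[\gamma]$, without changing $W_\gamma$.

Let $H$ be a subgraph of $\Lambda$, and let $D^H$ be $D$ with the blocks outside $H$ set to zero. For $m>0$ we have $\det(D^H+m)>0$. For $v\in[0,1]$, let $\avg\cdot_v$ be expectation under the probability measure proportional to $e^S\det(D^H+m)^v\,dU$. For a non-empty sequence of loops $s=(l_1,\ldots,l_n)$, put
\[
\phi(s):=N^{-n}\avg{W_{l_1}\cdots W_{l_n}}_v\,,\qquad |s|:=\sum_i|l_i|\,,\qquad \iota(s):=|s|-n\,.
\]

The splittings and the index $\iota$ are those of \cite{chatterjee19}. Let $e$ be the first step of $l_1$.
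\begin{itemize}
\item For each later occurrence of $e$, write $l_1=e\alpha e\gamma$ and replace $l_1$ by $(e\alpha,e\gamma)$. These sequences form the list $\mathbb S^+$.
\item For each occurrence of $e^{-1}$, write $l_1=e\alpha e^{-1}\gamma$ and replace $l_1$ by $([\alpha],[\gamma])$. These form the list $\mathbb S^-$.
\end{itemize}
In the second case, $\alpha$ and $\gamma$ are non-empty closed paths without interior backtracks, so they do not reduce to the empty path. Thus every splitting $s'$ is a sequence of loops, with $|s'|\le|s|$ and $\iota(s')<\iota(s)$.

\begin{thm}\label{loop}
For $N\ge2$ and $m>0$,
\[
\Bigl|\phi(s)-\sum_{s'\in\mathbb S^-}\phi(s')+\sum_{s'\in\mathbb S^+}\phi(s')\Bigr|\le2(d-1)\beta+\frac2{Nm}+\frac{|s|}{N^2}\,.
\]
\end{thm}

\begin{proof}
Let $(X_a)$ be an orthonormal basis of $\mathfrak{su}(N)$ for the Hilbert--Schmidt norm $\|\cdot\|_2$. For any matrix $M$,
\begin{equation}\label{fierz}
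\sum_aX_aMX_a=-(\tr M)I+\frac MN\,,\qquad \sum_a|\tr(X_aM)|^2\le\|M\|_2^2\,.
\end{equation}
Let $\partial_a$ be the derivative along $U_e\mapsto e^{tX_a}U_e$. Put $\Phi:=S+v\log\det(D^H+m)$ and $P:=W_{l_2}\cdots W_{l_n}$. Invariance of Haar measure gives
\[
\sum_a\avg{\partial_a(\tr(X_aU_{l_1})P)+\tr(X_aU_{l_1})P\,\partial_a\Phi}_v=0\,.
\]
This is the infinitesimal form of the exchangeable pair identity in \cite{chatterjee19}.

We evaluate the terms using \eqref{fierz}.
\begin{itemize}
\item The first step of $l_1$ contributes $-(N-1/N)W_{l_1}P$.
\item A later occurrence of $e$ contributes $(-W_{e\alpha}W_{e\gamma}+W_{l_1}/N)P$.
\item An occurrence of $e^{-1}$ contributes $(W_\alpha W_\gamma-W_{l_1}/N)P$.
\item An occurrence of $e^{\pm1}$ in another loop contributes at most $N\cdot N^{n-2}$ in absolute value, by the Cauchy--Schwarz inequality.
\end{itemize}
The edge $e=(x,y)$ lies in $2(d-1)$ plaquettes, so $\sum_a|\partial_aS|^2\le(2(d-1)N\beta)^2N$. With $G:=(D^H+m)^{-1}$,
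\[
\partial_a\log\det(D^H+m)=\tr\bigl(X_a(D^H(x,y)G(y,x)-G(x,y)D^H(y,x))\bigr)\,,
\]
and the operator norm of $G$ is at most $1/m$. So the term containing $\Phi$ is at most $(2(d-1)\beta N^2+2N/m)N^{n-1}$ in absolute value. Dividing by $N^{n+1}$ completes the proof.
\end{proof}

\begin{cor}\label{small}
If $l$ is a loop of length at most $n$, then
\[
\frac{|\avg{W_l}_v|}N\le(n+1)^n\Bigl(2(d-1)\beta+\frac2{Nm}+\frac n{N^2}\Bigr)\,.
\]
\end{cor}

\begin{proof}
Call the last bracket $R$. Let $a_i$ be the largest $|\phi(s)|$ with $|s|\le n$ and $\iota(s)\le i$, where $a_0=0$ because no such $s$ exists. Theorem~\ref{loop} gives $a_i\le na_{i-1}+R$. Hence $a_n\le(n+1)^nR$.
\end{proof}

\section{The flux representation}\label{fluxsec}
In this section $U$ may take values in $U(N)$. Multiply each block $D(x,y)$ by a variable $t_{xy}$, to get a matrix $D(t)$, and expand
\[
\det(D(t)+m)=\sum_k\Delta_k(U)\prod_{(x,y)}t_{xy}^{k_{xy}}\,.
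\]
Each $\Delta_k$ is gauge invariant. By the permutation expansion of the determinant, it vanishes unless
\begin{equation}\label{pauli}
\sum_yk_{xy}=\sum_yk_{yx}\le N\quad\text{for every }x\,.
\end{equation}
A `flux' is an antisymmetric integer function on directed edges whose sum over the edges leaving any site is zero. By \eqref{pauli}, $q_{xy}:=k_{xy}-k_{yx}$ is a flux.

\begin{lmm}\label{had}
Let $m\le1$. Then $|\Delta_k|\le(2d+1)^{NV/2}$. If $0<\delta<1$ and every $x$ has a neighbor $y$ with $k_{xy}\ge(1-\delta)N$, then
\[
|\Delta_k|\le e^{NV\psi(\delta)}\,,\qquad \psi(\delta):=\tfrac12\log(1+2d\delta)+\tfrac\delta2\log(1/\delta)\,.
\]
If every $x$ has a neighbor $y$ with $k_{xy}=N$, then $|\Delta_k|\le1$.
\end{lmm}

\begin{proof}
Multiply the mass at $x$ by a further variable $t_x$. The determinant is homogeneous of degree $N$ in the variables $t_x$ and $(t_{xy})_y$. Hadamard's inequality bounds it by $\prod_x(|t_x|^2+\sum_y|t_{xy}|^2)^{N/2}$. Now apply Cauchy's estimate for the coefficient. For the first bound, take all radii equal to $1$. For the second, take radius $1$ for the distinguished $t_{xy}$ and $\sqrt\delta$ for the other variables. For the third, let $\delta\to0$.
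\end{proof}

For a smooth function $F$ on $U(N)$, Fourier inversion in $\arg\det U$ gives
\begin{equation}\label{fourier}
\int_{SU(N)}F\,dU=\sum_{b\in\zz}\int_{U(N)}F(U)(\det U)^{-b}dU\,.
\end{equation}
This is a standard device; see for example \cite{ls92}. Use it on every edge, with $b_{yx}=-b_{xy}$, and define
\[
A(k,b):=\int e^{S(U)}\Delta_k(U)\prod_{\{x,y\}}(\det U_{xy})^{-b_{xy}}\,dU\,,
\]
where all the integrals are over $U(N)$. The substitution $U\mapsto\bar U$ shows that $A(k,b)$ is real. For fixed $k$, these numbers are the Fourier coefficients of an entire function of the phases, so they decay faster than any exponential in $b$. This justifies all the rearrangements of sums below. For a function $F$ of the `labels' $\omega=(k,b)$, write
\[
Z[F]:=\sum_\omega A(\omega)F(\omega)\,.
\]

A scalar gauge transformation at one site shows that $A(k,b)=0$ unless $b$ is a flux. For a flux $j$, let $w(j):=\sum_xj_{x,x+e_0}$. This is $T$ times the total of $j$ through any one slab. Multiplying all the matrices of one slab by a common phase leaves $S$ unchanged, and shows that $A(k,b)=0$ unless $w(q)=Nw(b)$. Therefore
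\begin{equation}\label{zmu}
Z(\mu)=Z[e^{\mu w(q)}]=Z[e^{\mu Nw(b)}]\,.
\end{equation}

The `components' of a flux are its restrictions to the connected components of its support. Each is again a flux. A component $j$ is called `winding' if $w(j)\ne0$. A winding component crosses every slab, so it has at least $T$ sites.

\section{Reflection positivity}\label{rpsec}
Reflection positivity for lattice fermions goes back to \cite{os78}; see also \cite{lieb94, ss91}. The chessboard estimate is due to Fr\"ohlich, Israel, Lieb and Simon \cite{fils78}. We need versions for the signed weights $A(\omega)$, and so we give the proofs.

A `reflection' is a map $\theta:x_\nu\mapsto2a+1-x_\nu$ of $\Lambda$. It exchanges two halves $\Lambda_+$ and $\Lambda_-$. It acts on labels by
\[
(\theta k)_{xy}:=k_{\theta y,\theta x}\,,\qquad(\theta b)_{xy}:=b_{\theta y,\theta x}\,.
\]
This action fixes the labels $\omega_0$ on the edges that join the two halves. Let $\omega_+$ denote the labels on the edges inside $\Lambda_+$.

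\begin{lmm}\label{rp}
We have $A(\theta\omega)=A(\omega)$. Moreover, $(F,G)\mapsto Z[F\cdot\theta G]$ is a symmetric positive semidefinite form on bounded real functions of $(\omega_+,\omega_0)$.
\end{lmm}

\begin{proof}
The product of the signs $\eta$ is $-1$ around every plaquette and around every straight cycle of the torus. Two systems of signs with this property differ by conjugating $D$ with a diagonal matrix of signs, which does not change any $\Delta_k$. So we may choose the origin and the order of the coordinates freely, and assume that $\Lambda_+=\{x_0<L_0/2\}$. Let $\partial$ be the set of sites of $\Lambda_+$ that are adjacent to $\Lambda_-$. Then
\[
\eta_{x,\theta x}=1\ \ (x\in\partial)\,,\qquad \eta_{\theta x,\theta y}=-\eta_{xy}\ \ (x,y\in\Lambda_+)\,.
\]

When $b$ is a flux, the integrand of $A(\omega)$ is gauge invariant, and we may set $U_{x,\theta x}=I$ for all $x\in\partial$. Write $U$ for the field in $\Lambda_+$, and put $U'_{xy}:=U_{\theta x,\theta y}$. The plaquettes that meet both halves contribute
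\[
K(U,U')=\exp\Bigl(N\beta\sum_{\{x,y\}\subset\partial}\re\tr(U_{xy}U_{xy}'^*)\Bigr)\,.
\]
This is a positive semidefinite kernel, because $\beta\ge0$.

Let $M$ be the restriction of $D(t)+m$ to $\Lambda_+$. Let $M'$ be the same matrix built from $U'$ and from $t'_{xy}:=t_{\theta y,\theta x}$. For real $t$, after identifying $\Lambda_-$ with $\Lambda_+$,
\[
D(t)+m=\begin{pmatrix}M&\sigma\\-\sigma'&M'^*\end{pmatrix}\,.
\]
Here $\sigma$ and $\sigma'$ are diagonal and supported on $\partial$, with entries $t_{x,\theta x}$ and $t_{\theta x,x}$ respectively.

For sets $I,J$ of equally many row indices over $\partial$, let $M[I,J]:=\det M\cdot\det(M^{-1})_{IJ}$. Up to a fixed sign, this is the minor of $M$ with rows $J$ and columns $I$ deleted, so it is a polynomial in $M$. The Schur complement and Cauchy--Binet formulas give
\begin{equation}\label{cb}
\begin{split}
\det(D(t)+m)&=\det M\,\overline{\det M'}\,\det\bigl(1+M^{-1}\sigma(M'^*)^{-1}\sigma'\bigr)\\
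&=\sum_{I,J}\sigma^J\sigma'^I\,M[I,J]\,\overline{M'[I,J]}\,,
\end{split}
\end{equation}
where $\sigma^J$ is the product of the entries indexed by $J$. The final identity extends to singular $M$ and $M'$ by continuity.

Let $\Psi^\omega_{IJ}(U)$ be the product of four factors:
\begin{itemize}
\item the coefficient in $M[I,J]$ of the monomial in $t$ specified by $\omega_+$;
\item the exponential of the part of $S$ inside $\Lambda_+$;
\item the product of $(\det U_{xy})^{-b_{xy}}$ over the edges inside $\Lambda_+$;
\item the indicator that $b$ is conserved at all sites of $\Lambda_+$.
\end{itemize}
It depends on $\omega$ only through $(\omega_+,\omega_0)$. By \eqref{cb},
\[
A(\omega)=\sum_{I,J}\iint K(U,U')\,\Psi^\omega_{IJ}(U)\,\overline{\Psi^{\theta\omega}_{IJ}(U')}\,dU\,dU'\,,
\]
where the sum is over the pairs in which $J$ has $k_{x,\theta x}$ indices and $I$ has $k_{\theta x,x}$ indices over each $x\in\partial$. Since $A$ is real, the first claim follows. For the second, multiply by $F\cdot\theta G$, sum with $\omega_0$ fixed, and then sum over $\omega_0$.
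\end{proof}

\begin{lmm}\label{lip}
For all $m\ge0$, we have $Z>0$ and $|\partial_m\log Z|\le NV$.
\end{lmm}

\begin{proof}
Let $m>0$, so that $Z>0$. Repeat the preceding computation with $SU(N)$ matrices, no labels, and $t=1$. It gives $Z=(\Psi,\Psi)$. Here $\Psi_{IJ}$ is $M[I,J]$ times the exponential of the action in $\Lambda_+$, and $(\cdot,\cdot)$ is the tensor product of the $\ell^2$ inner product in $(I,J)$ with the form defined by $K$.

Differentiate with respect to the mass $m_x$ at a single site $x\in\partial$. The derivative of $M[I,J]$ is a signed sum of the terms $M[I\cup\{c\},J\cup\{c\}]$, over the indices $c\notin I\cup J$ at $x$. Thus $\partial_{m_x}\Psi=\mathcal J\Psi$, where the matrix $\mathcal J$ has at most $N$ non-zero entries in each row and column, all equal to $\pm1$. So $\|\mathcal J\|\le N$, and $|\partial_{m_x}Z|=|(\mathcal J\Psi,\Psi)|\le NZ$.

Every site lies in $\partial$ for some choice of half. Summing over $x$ proves the bound for $m>0$, and the case $m=0$ follows by continuity.
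\end{proof}

\begin{lmm}\label{sectors}
The expansion \eqref{canon} holds with $Z_B=Z_{-B}\ge0$ and $Z_{L^{d-1}}=Y$. Consequently, $p$ is even, $N$-Lipschitz and non-decreasing in $|\mu|$, and
\begin{equation}\label{lower}
p(\mu)\ge p(0)+N(|\mu|-\mu_c(L,T))_+\,.
\end{equation}
\end{lmm}

\begin{proof}
By \eqref{zmu}, we may take $Z_B=Z[F_B]$, where $F_B$ is the indicator that the total of $q$ through a given slab is $NB$. It vanishes unless $|B|\le L^{d-1}$. For the time reflection through that slab, $F_B=F_B\cdot\theta F_B$, so $Z_B\ge0$. A spatial reflection reverses the flux in the time direction, so $Z_B=Z_{-B}$.

If $B=L^{d-1}$, then \eqref{pauli} forces $k_{x,x+e_0}=N$ for all $x$, with all other $k$ equal to zero. On $SU(N)$ fields, the corresponding $\Delta_k$ is a constant $\pm1$. So $Z_B=\pm Y$, and the sign must be $+$. The remaining claims follow from \eqref{canon}.
\end{proof}

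The `star' of a site is the collection of labels on its $2d$ edges. The reflections generate a group that acts simply transitively on $\Lambda$, and that also acts on labels. For a bounded real function $F$ of the star of one site, define
\[
\|F\|:=\Bigl(\frac1ZZ\Bigl[\prod_ggF\Bigr]\Bigr)^{1/V}\,,
\]
where $g$ runs over this group. The quantity in parentheses is non-negative by Lemma~\ref{rp}.

\begin{lmm}[Chessboard estimate]\label{chess}
If $X\subseteq\Lambda$, and $F_x$ is a bounded real function of the star of $x$ for each $x\in X$, then $|Z[\prod_{x\in X}F_x]|\le Z\prod_{x\in X}\|F_x\|$.
\end{lmm}

\begin{proof}
Let $g_x$ be the group element that takes $0$ to $x$. Let $\mathcal F$ consist of the constant $1$ and the functions $g_x^{-1}F_x$. Fix $\xi>0$, and maximize
\[
R(a):=\Bigl|Z\Bigl[\prod_xg_xa_x\Bigr]\Bigr|\Big/\prod_x(\|a_x\|+\xi)
\]
over all maps $a:\Lambda\to\mathcal F$. Given a reflection, let $a^\pm$ be the symmetric map that agrees with $a$ on $\Lambda_\pm$. By the Cauchy--Schwarz inequality, $R(a)^2\le R(a^+)R(a^-)$. So if $a$ is a maximizer, then so are $a^\pm$.

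Reflecting at the end of a run of $n$ identical layers in direction $\nu$ produces a run of at least $\min(2n,L_\nu)$ layers. Repeating this in one direction after another yields a constant maximizer, for which $R\le Z$. Now let $\xi\to0$.
\end{proof}

We write $\|\tau\|$ for $\|F\|$ when $F$ is the indicator that a star has the value $\tau$. In that case, $\prod_ggF$ is the indicator of a single periodic configuration of labels. The images of one edge under the group form a layered matching. Those edges of the matching whose transverse coordinates have an even sum form a set of $V/4$ edges, no two of which lie in a common plaquette. We call it the `sparse set' of the edge.

\section{Proof of Theorem \ref{vac} (Vacuum energy)}\label{vacsec}
Let $H$ be either $\Lambda$ or the complement of a layered matching. It is regular of degree $r\in\{2d,2d-1\}$. Let $Z^H$ be the corresponding partition function. Fix $m_1\in(0,1)$, and first suppose that $m\in[m_1,1]$. Differentiating in the exponent $v$ of Section~\ref{loopsec} gives
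\begin{equation}\label{interp}
\log\frac{Z^H}Y=\frac12\int_0^1\avg{\tr\log(m^2-(D^H)^2)}_v\,dv\,.
\end{equation}

Expand $\tr(-(D^H)^2)^n$ as a sum over the closed walks of length $2n$ in $H$. A walk that reduces to the empty path contributes $N$. The number of such walks from a given site is the number of closed walks from the root of the $r$-regular tree. This equals $\int\lambda^{2n}d\nu_r(\lambda)$, where $\nu_r$ is the spectral measure of the tree, the Kesten--McKay law \cite{mckay81}. Every other walk contributes $\pm W_l$ for a loop $l$ of length at most $2n$. By Corollary~\ref{small},
\[
\frac1{NV}\avg{\tr(-(D^H)^2)^n}_v\longrightarrow\int\lambda^{2n}d\nu_r(\lambda)\quad\text{as }\beta\to0,\ N\to\infty\,,
\]
uniformly in $L$, $T$, $v$ and $m\in[m_1,1]$. Approximate $\log(m^2+t)$ uniformly by polynomials on $[m_1,1]\times[0,4d^2]$. Then \eqref{interp} shows that, with the same uniformity,
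\begin{equation}\label{treelim}
\frac1{NV}\log\frac{Z^H}Y\longrightarrow\frac12\int\log(m^2+\lambda^2)\,d\nu_r(\lambda)\,.
\end{equation}

By the resolvent recursion on the tree, the derivative of this limit in $m$ is $1/(m+ru)$, where $u>0$ solves $u=1/(m+(r-1)u)$. This is also the derivative of $f_r(m)$. Both functions are $\log m+o(1)$ as $m\to\infty$. So the limit in \eqref{treelim} is $f_r(m)$.

Now let $m<m_1$. By Lemma~\ref{lip}, $(NV)^{-1}\log Z$ differs from its value at $m_1$ by at most $m_1$. Also, $Z^{\mathrm{cut}}$ is at most its value at $m_1$, because $\det(D^H+m)$ increases with $m$. To finish, choose $m_1\le\ep/3$ so that $f_r(m_1)-f_r(0)\le\ep/3$ for both values of $r$. Then choose $N_2$ and $\beta_2$ so that the error in \eqref{treelim} is at most $\ep/3$. \qed

\section{An estimate for one-link integrals}\label{linksec}
Fix $0<\delta<1/2$. Assume that $\beta$ is so small that
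\[
\kappa:=\bigl(2e(d-1)\beta/\delta\bigr)^\delta\le1/5\,.
\]
Consider an edge with $b_{xy}\ne0$, oriented so that $b_{xy}>0$. Call it `deficient' if $b_{xy}\ge2$ or $k_{xy}<(1-\delta)N$. This property is preserved by reflections. Let $Y_U$ be the integral of $e^S$ over $U(N)$ fields.

\begin{lmm}\label{link}
Let $\mathcal E$ be a set of deficient edges of $(k,b)$, no two of which lie in a common plaquette. Then
\[
|A(k,b)|\le Y_U\,\sup|\Delta_k|\prod_{e\in\mathcal E}\kappa^{N|b_e|}\,.
\]
Moreover, $Y_U\le2^{dV}Y$.
\end{lmm}

\begin{proof}
Fix the matrices outside $\mathcal E$. Up to a constant, $e^S=\prod_{e\in\mathcal E}|h_e(U_e)|^2$, where $h_e(U)=\exp\tr(C_eU)$ and $\|C_e\|\le a:=(d-1)N\beta$.

First consider one edge, oriented so that $b>0$. Write $k$ and $k'$ for its quark labels along and against this orientation. By the Laplace expansion, $\Delta_k$ is a linear combination of products of a minor of $U$ of order $k$ and a minor of $U^*$ of order $k'$. A minor of order $k$, divided by $\det U$, is up to sign the conjugate of the complementary minor. So if $G=\Delta_k(\det U)^{-b}$, then $\bar G$ is a matrix coefficient of
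\[
{\det}^{b-1}\otimes{\textstyle\bigwedge^{N-k}}\mathbb C^N\otimes{\textstyle\bigwedge^{k'}}\mathbb C^N\,.
\]
Let $\lambda$ be the Young diagram with $b-1$ columns of length $N$ and one column of length $N-k$. Let $P$ be the orthogonal projection in $L^2(U(N))$ onto the matrix coefficients of the polynomial representations whose diagrams contain $\lambda$. Tensoring with $\mathbb C^N$ only adds boxes, so $P(\bar Gh)=\bar Gh$. Hence
\begin{equation}\label{proj}
\Bigl|\int G|h|^2dU\Bigr|=|(Ph,\bar Gh)|\le\sup|G|\,\|Ph\|\,\|h\|\,.
\end{equation}
For several edges, the same argument applies with the tensor product of the projections. So the first claim will follow from
\begin{equation}\label{tail}
\|Ph\|\le\kappa^{Nb}\|h\|\,.
\end{equation}

We use the character expansion $h(U)=\sum_\nu s_\nu(CU)/H_\nu$, where $s_\nu$ is the Schur function and $H_\nu$ is the product of the hook lengths \cite{bal00, macdonald}. By Schur orthogonality, the term $h_\nu$ satisfies
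\[
\|h_\nu\|^2=\frac{s_\nu(C^*C)}{H_\nu^2\,s_\nu(I)}\,,\qquad \frac{s_\nu(C^*C)}{s_\nu(I)}=\int\prod_{i=1}^N\pi_i(UC^*CU^*)^{\nu_i-\nu_{i+1}}dU\,.
\]
Here $\pi_i$ is the leading principal minor of order $i$, and the last integrand is the diagonal matrix coefficient of the highest weight vector.

Let $\nu^-$ be $\nu$ with its first column removed, and let $\ell$ be the length of that column. The removal lowers the exponent of $\pi_\ell$ by one and leaves the other exponents unchanged. Also $0\le\pi_\ell\le a^{2\ell}$ and $H_\nu\ge\ell!\,H_{\nu^-}$. Therefore
\[
\|h_\nu\|\le\frac{a^\ell}{\ell!}\|h_{\nu^-}\|\,,
\]
and $\nu$ is determined by $\nu^-$ and $\ell$. Put $\kappa_0:=\kappa^{1/\delta}$. If $\ell\ge\delta N$, then $a^\ell/\ell!\le(ea/\ell)^\ell\le(\kappa_0/2)^\ell$.

If $b=1$, every $\nu\supseteq\lambda$ has $\ell>\delta N$, so
\[
\|Ph\|^2\le\sum_{\ell>\delta N}(\kappa_0/2)^{2\ell}\|h\|^2\le\kappa^{2N}\|h\|^2\,.
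\]
If $b\ge2$, removing $b-1$ columns of length $N$ gives $\|Ph\|\le\kappa_0^{N(b-1)}\|h\|$, and $b-1\ge\delta b$. This proves \eqref{tail}.

Finally, apply \eqref{proj} and \eqref{tail} with $G=(\det U)^{-b}$. Together with \eqref{fourier}, they give
\[
\int_{SU(N)}|h|^2dU\ge\Bigl(1-2\sum_{b\ge1}\kappa^{Nb}\Bigr)\|h\|^2\ge\frac12\|h\|^2\,.
\]
Changing the $dV$ edges from $U(N)$ to $SU(N)$ one at a time yields $Y\ge2^{-dV}Y_U$.
\end{proof}

\section{Proofs of Theorem \ref{mainthm} and Corollary \ref{gap} (Silver Blaze property and baryon gap)}\label{mainsec}
Choose $\delta<1/2$ with $\psi(\delta)\le\ep/8$. Take $N$ large and $\beta$ small enough that Lemma~\ref{link} applies and Theorem~\ref{vac} holds with error $\ep/8$. Then
\begin{equation}\label{ratio}
(Y_U/Z)^{1/V}\le2^de^{-N(f(m)-\ep/8)}\,.
\end{equation}
For a value $\tau$ of the star of $x$, put $|\tau|:=\sum_y|b_{xy}|$.

\begin{lmm}\label{rho}
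If $N$ is large enough and $\beta$ is small enough, depending only on $d$ and $\ep$, then for $m\in[0,1]$ and $|\mu|\le f(m)-\ep$,
\[
\rho:=\sum_{\tau:\,|\tau|>0}\|\tau\|e^{|\mu|N|\tau|/2}\le\frac{e^{-\ep N/2}}{4de}\,.
\]
\end{lmm}

\begin{proof}
We may assume that $\tau$ satisfies \eqref{pauli} and conserves $b$, since otherwise $\|\tau\|=0$.

Suppose that $\tau$ has a deficient edge. Then it has one with $|b|\ge|\tau|/2d$. Apply Lemma~\ref{link} to the sparse set of this edge, and use Lemma~\ref{had}. This gives
\[
\|\tau\|\le(2d+1)^{N/2}\kappa^{N|\tau|/8d}(Y_U/Z)^{1/V}\,.
\]

Suppose that $\tau$ has no deficient edge. Then every edge with $b\ne0$ has $|b|=1$ and carries more than $N/2$ quarks in the direction of $b$. By \eqref{pauli}, there is exactly one incoming and one outgoing edge of this kind, so $|\tau|=2$. In the periodic configuration generated by $\tau$, every site has an outgoing edge with $k\ge(1-\delta)N$. By Lemma~\ref{had},
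\[
\|\tau\|\le e^{N\ep/8}(Y_U/Z)^{1/V}\,.
\]

A star has at most $(N+1)^{4d}$ possible values of $k$. By \eqref{ratio}, $\rho$ is therefore at most
\[
2^d(N+1)^{4d}e^{-N(f(m)-\ep/8)}\biggl(4d^2e^{N(|\mu|+\ep/8)}+(2d+1)^{N/2}\sum_{0\ne b\in\zz^{2d}}\bigl(\kappa^{1/8d}e^{f(1)/2}\bigr)^{N\|b\|_1}\biggr)\,.
\]
If $\beta$ is small enough, the second term in the large bracket is at most $1$ for all $N$. Then $\rho\le C(d)N^{4d}e^{-3\ep N/4}$, which proves the claim for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $|\mu|\le f(m)-\ep$. For any flux $b$,
\[
e^{\mu Nw(b)}=\prod_j\bigl(1+(e^{\mu Nw(j)}-1)\bigr)\,,
\]
where $j$ runs over the winding components of $b$. Expand the product and use \eqref{zmu}. This gives
\begin{equation}\label{poly}
Z(\mu)=\sum_{\{j_1,\ldots,j_n\}}\prod_{i=1}^n(e^{\mu Nw(j_i)}-1)\;Z\bigl[1\{j_1,\ldots,j_n\text{ are components of }b\}\bigr]\,,
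\end{equation}
where the sum is over all families of connected winding fluxes with no sites in common, including the empty family.

The event in \eqref{poly} prescribes $b$ on the stars of the sites of $j_1,\ldots,j_n$, and imposes no other condition. Decompose it according to the values of $k$ on these stars, and apply Lemma~\ref{chess} to each piece. Note also that
\[
|e^{\mu Nw(j)}-1|\le\prod_x\exp\Bigl(\frac{|\mu|N}2\sum_y|j_{xy}|\Bigr)\,.
\]
So the total weight of the connected fluxes with a given set of sites $X$ is at most $\rho^{|X|}$.

A given site belongs to at most $(2de)^n$ connected sets of size $n$, and a winding flux has at least $T$ sites. Dropping the disjointness condition, we get
\[
Z(\mu)\le Z\exp\Bigl(V\sum_{n\ge T}(2de\rho)^n\Bigr)\le Z\exp\bigl(Ve^{-\ep NT/2}\bigr)
\]
by Lemma~\ref{rho}. Together with \eqref{lower}, this proves (a).

The upper bound in (b) follows from (a), because $p$ is $N$-Lipschitz. The lower bound follows from \eqref{lower} and Theorem~\ref{vac}.
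\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
Take $\mu=f(m)-\ep$. By Lemma~\ref{sectors} and Theorem~\ref{mainthm},
\[
Z_Be^{\mu N|B|T}\le Z(\mu)\le Z\exp\bigl(L^{d-1}Te^{-\ep NT/2}\bigr)\,.
\]
Let $T\to\infty$ to get the lower bound on $E_B$. For $B=L^{d-1}$ we have $Z_B=Y$, so the upper bound follows from Theorem~\ref{vac}.
\end{proof}

\section{Proof of Theorem \ref{first} (First-order transition)}\label{firstsec}
The use of chessboard estimates to prove first-order transitions goes back to Koteck\'y and Shlosman \cite{ks82}. Here the weights have signs, so we estimate the partition function directly. We use only the labels $k$. Summing over $b$ restores the integrals over $SU(N)$, and Lemma~\ref{chess} applies to functions of $k$ alone.

Throughout this section, $\mu=\mu_c(L,T)$, so that $(Y/Z)^{1/V}=e^{-N\mu}$. By Theorem~\ref{vac} and \eqref{fpos}, there is $c=c(d)>0$ such that for all large $N$ and small $\beta$,
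\begin{equation}\label{costs}
\mu\ge2c\,,\qquad(Z^{\mathrm{cut}}/Z)^{1/V}\le e^{-cN}\,.
\end{equation}

Let $j$ be a flux with $\sum_y(j_{xy})_+\le N$ at every site, as is the case for $q$. Let $K(j)$ be the set of sites touched by its support, and put $w_x:=\frac12(j_{x-e_0,x}+j_{x,x+e_0})$. We distinguish three kinds of sites.
\begin{itemize}
\item A site is `dense' if $w_x=N$. Then $j$ vanishes on its spatial edges.
\item The other sites of $K(j)$ are `defects'.
\item A site outside $K(j)$ that is adjacent to a dense site is a `wall'.
\end{itemize}
Let $M(j)$ be the set of defects and walls. The words `dense' and `defect' also apply to values $\tau$ of $k$ on a star, through the associated $q$.

\begin{lmm}\label{weights}
If $\tau$ is dense, then $\|\tau\|e^{\mu N}\le1$. If $F$ is the indicator that $k_{xy}=k_{yx}=0$ on a given edge, then $\|F\|\le e^{-cN}$. If $\beta$ is small enough, depending on $d$ and $N$, then every defect $\tau$ satisfies $\|\tau\|e^{\mu(w_x)_+}\le e^{-cN}$.
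\end{lmm}

\begin{proof}
The second claim is \eqref{costs}, since $\|F\|^V=Z^{\mathrm{cut}}/Z$.

Suppose that the values of $q$ on the star lie in $\{0,\pm N\}$ and are not all zero. Then $N$ quarks enter along one edge and leave along another. By Lemma~\ref{had}, $\|\tau\|\le e^{-N\mu}$. This proves the first claim. If such a $\tau$ is not dense, then $w_x\le N/2$, and the third claim holds for $\tau$ by \eqref{costs}.

Otherwise, $q\notin N\zz$ on some edge of the star. Let $\mathcal E$ be the sparse set of this edge, and let $k$ be the periodic configuration generated by $\tau$. Multiplying $U_e$ by $e^{2\pi i/N}$ shows that $\int\Delta_k\,dU_e=0$ for each $e\in\mathcal E$. Given the other matrices, $e^S$ is a constant times $\prod_{e\in\mathcal E}|h_e(U_e)|^2$, as in Lemma~\ref{link}. We may therefore replace each $|h_e|^2$ by $|h_e|^2-1$ without changing the integral of $\Delta_ke^S$. This difference is at most $\zeta:=e^{2(d-1)N^2\beta}-1$ in absolute value, while $\int|h_e|^2dU_e\ge1$ by Jensen's inequality. Thus
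\[
\|\tau\|\le(2d+1)^{N/2}\zeta^{1/4}e^{-N\mu}\,.
\]
Since $w_x\le N$, and $\zeta\to0$ as $\beta\to0$, the third claim follows.
\end{proof}

Two sites are `$*$-adjacent' if their $\ell^\infty$ distance is $1$. We need the following fact \cite[Lemma 2.23]{kesten86}; see also \cite{timar13}. Let $C\subset\zz^d$ be finite and $*$-connected, and let $O$ be the infinite nearest-neighbor component of its complement. Then the sites of $O$ that are $*$-adjacent to $C$ form a nearest-neighbor connected set.

\begin{lmm}\label{large}
If all the components of $j$ are winding, then every $*$-connected component of $M(j)$ has at least $\min(L,T)-2$ sites.
\end{lmm}

\begin{proof}
Let $C$ be a smaller component. Together with its $*$-neighbors, it lies in a box with sides shorter than those of the torus, so we may regard it as a subset of $\zz^d$. Let $\hat C$ be the complement of $O$, and let $\Gamma$ be the connected set described above. Every edge that leaves $\hat C$ ends in $\Gamma$, and $\Gamma$ does not meet $M(j)$. Two adjacent sites outside $M(j)$ are either both dense or both outside $K(j)$. So there are two cases.

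Suppose that $\Gamma$ does not meet $K(j)$. A component of $j$ that meets $\hat C$ is then contained in $\hat C$, so it cannot be winding. Hence $\hat C\cup\Gamma$ does not meet $K(j)$. Then $C$ contains neither a defect nor a wall, which is a contradiction.

Suppose that all the sites of $\Gamma$ are dense. Subtract from $j$ the flux that equals $N$ on every forward time edge. The difference vanishes on the edges leaving $\hat C$. Its restriction to $\hat C$ is therefore a finitely supported flux in $\zz^d$, and its total through each slab is zero. But its values on forward time edges are all non-positive, so they all vanish. Hence every site of $\hat C$ is dense, which again contradicts $C\subseteq M(j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Expand $Z(\mu)=Z[e^{\mu w(q)}]$ as in \eqref{poly}, this time over the winding components of $q$. Since $\mu>0$,
\[
Z(\mu)\le\sum_j\exp\Bigl(\mu\sum_x(w_x)_+\Bigr)\,\bigl|Z[1\{q=j\text{ on all edges touching }K(j)\}]\bigr|\,.
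\]
The sum is over the fluxes $j$ as above whose components are all winding.

On this event, \eqref{pauli} determines $k$ on the star of each dense site, and makes $k$ vanish on its spatial edges. So for each wall we may insert the indicator that $k$ vanishes on one edge joining it to a dense site. Decompose according to $k$ on the stars of the defects, and apply Lemmas~\ref{chess} and~\ref{weights}. Dense sites contribute factors of at most $1$. Each site of $M(j)$ contributes at most
\[
\rho':=\bigl(1+(N+1)^{4d}\bigr)e^{-cN}\,,
\]
after summing over its type and, for a defect, over the value of its star.

Away from the defects, $j$ is constant along each line in the time direction, with value $0$ or $N$. So $j$ is determined by its values on the stars of the defects, together with the set of time lines that are entirely dense. There are at most $2^{L^{d-1}}$ such sets. Choose $N_1$ so that $3^de\rho'\le1/2$ for $N\ge N_1$. By Lemma~\ref{large},
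\[
Z(\mu)\le Z\,2^{L^{d-1}}\exp\Bigl(V\sum_{n\ge\min(L,T)-2}(3^de\rho')^n\Bigr)\le Z\,2^{L^{d-1}}\exp\bigl(V2^{3-\min(L,T)}\bigr)\,.
\]
This is the claimed upper bound at $\mu_c(L,T)$. It extends to all chemical potentials because $p$ is even, $N$-Lipschitz and non-decreasing in $|\mu|$. The lower bound is \eqref{lower}.

It remains to show that $V^{-1}\log Y$ and $V^{-1}\log Z$ converge. The first is the pressure of a bounded, translation invariant, finite-range interaction, so it converges \cite{simon93}. For $m>0$, approximate $\frac12\log(m^2-D^2)$ in operator norm by a polynomial in $D^2$. On a large torus, the trace of this polynomial is an interaction of the same kind, because the product of the signs $\eta$ along a contractible closed walk is translation invariant. The error in the pressure is at most $N$ times the error of approximation. So $V^{-1}\log Z$ converges for $m>0$, and by Lemma~\ref{lip} it also converges for $m=0$. Finally, $\mu_c\ge2c$ by \eqref{costs}.
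\end{proof}

\section{Open problems}\label{opensec}
The arguments above leave several natural questions unanswered.
\begin{enumerate}[1.]
\item Do the results hold for $N=3$ and $d=4$? The proofs need $e^{cN}$ to dominate polynomial factors, and we have not computed $N_0$ or $N_1$.
\item Does Theorem~\ref{first} hold in a range of $\beta$ independent of $N$? Spatial reflections turn baryons into antibaryons, so the chessboard estimate allows quark exchanges that cannot occur in saturated matter. Our bound on these exchanges requires $\beta$ to be small in terms of $N$.
\item What is the mass of a single baryon? Corollary~\ref{gap} bounds it from below by the energy per baryon of bulk matter, up to $2\ep N$. Simulations indicate that it is considerably larger \cite{ff10}.
\item Does the first-order transition persist at positive temperature?
\item What happens with several flavors, or with Wilson quarks? In those theories one baryon does not fill a site, and intermediate densities may occur.
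\end{enumerate}

\begin{thebibliography}{99}
\bibitem{bal00} A. B. Balantekin. Character expansions, Itzykson--Zuber integrals, and the QCD partition function. \emph{Phys. Rev. D} \textbf{62} (2000), 085017.
\bibitem{barbour86} I. Barbour et al. Problems with finite density simulations of lattice QCD. \emph{Nucl. Phys. B} \textbf{275} (1986), 296.
\bibitem{bdp92} N. Bili\'c, K. Demeterfi and B. Petersson. Strong-coupling analysis of the chiral phase transition at finite chemical potential and finite temperature. \emph{Nucl. Phys. B} \textbf{377} (1992), 651.
\bibitem{chatterjee19} S. Chatterjee. Rigorous solution of strongly coupled $SO(N)$ lattice gauge theory in the large $N$ limit. \emph{Comm. Math. Phys.} \textbf{366} (2019), 203.
\bibitem{cohen03} T. D. Cohen. Functional integrals for QCD at nonzero chemical potential and zero density. \emph{Phys. Rev. Lett.} \textbf{91} (2003), 222001.
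\bibitem{dhk85} P. H. Damgaard, D. Hochberg and N. Kawamoto. Effective Lagrangian analysis of the chiral phase transition at finite density. \emph{Phys. Lett. B} \textbf{158} (1985), 239.
\bibitem{fg26} S. Fabbri and L. Goller. Chiral long-range order in three Euclidean lattice Gross--Neveu models. arXiv:2606.13075.
\bibitem{fos04} P. A. Faria da Veiga, M. O'Carroll and R. Schor. Existence of baryons, baryon spectrum and mass splitting in strong coupling lattice QCD. \emph{Comm. Math. Phys.} \textbf{245} (2004), 383.
\bibitem{ff10} P. de Forcrand and M. Fromm. Nuclear physics from lattice QCD at strong coupling. \emph{Phys. Rev. Lett.} \textbf{104} (2010), 112005.
\bibitem{flpu14} P. de Forcrand, J. Langelage, O. Philipsen and W. Unger. Lattice QCD phase diagram in and away from the strong coupling limit. \emph{Phys. Rev. Lett.} \textbf{113} (2014), 152002.
\bibitem{fils78} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon. Phase transitions and reflection positivity. I. \emph{Comm. Math. Phys.} \textbf{62} (1978), 1.
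\bibitem{hk83} P. Hasenfratz and F. Karsch. Chemical potential on the lattice. \emph{Phys. Lett. B} \textbf{125} (1983), 308.
\bibitem{jafarov16} J. Jafarov. Wilson loop expectations in $SU(N)$ lattice gauge theory. arXiv:1610.03821.
\bibitem{km89} F. Karsch and K.-H. M\"utter. Strong coupling QCD at finite baryon-number density. \emph{Nucl. Phys. B} \textbf{313} (1989), 541.
\bibitem{kesten86} H. Kesten. Aspects of first passage percolation. \emph{Lecture Notes in Math.} \textbf{1180}, Springer, 1986.
\bibitem{kmp83} H. Kluberg-Stern, A. Morel and B. Petersson. Spectrum of lattice gauge theories with fermions from a $1/d$ expansion at strong coupling. \emph{Nucl. Phys. B} \textbf{215} (1983), 527.
\bibitem{ks82} R. Koteck\'y and S. B. Shlosman. First-order phase transitions in large entropy lattice models. \emph{Comm. Math. Phys.} \textbf{83} (1982), 493.
\bibitem{lemoine26} T. Lemoine. Universal dualities for Wilson loops in lattice Yang--Mills. arXiv:2604.16252.
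\bibitem{ls92} H. Leutwyler and A. Smilga. Spectrum of Dirac operator and role of winding number in QCD. \emph{Phys. Rev. D} \textbf{46} (1992), 5607.
\bibitem{lieb94} E. H. Lieb. Flux phase of the half-filled band. \emph{Phys. Rev. Lett.} \textbf{73} (1994), 2158.
\bibitem{macdonald} I. G. Macdonald. \emph{Symmetric functions and Hall polynomials}. Second edition, Oxford University Press, 1995.
\bibitem{mm79} Yu. M. Makeenko and A. A. Migdal. Exact equation for the loop average in multicolor QCD. \emph{Phys. Lett. B} \textbf{88} (1979), 135.
\bibitem{ms83} O. Martin and B. Siu. Chiral symmetry breaking in strongly coupled lattice gauge theory. \emph{Phys. Lett. B} \textbf{131} (1983), 419.
\bibitem{mckay81} B. D. McKay. The expected eigenvalue distribution of a large regular graph. \emph{Linear Algebra Appl.} \textbf{40} (1981), 203.
\bibitem{nussinov83} S. Nussinov. Baryon-meson mass inequality. \emph{Phys. Rev. Lett.} \textbf{51} (1983), 2081.
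\bibitem{os78} K. Osterwalder and E. Seiler. Gauge field theories on a lattice. \emph{Ann. Physics} \textbf{110} (1978), 440.
\bibitem{rw84} P. Rossi and U. Wolff. Lattice QCD with fermions at strong coupling: a dimer system. \emph{Nucl. Phys. B} \textbf{248} (1984), 105.
\bibitem{ss91} M. Salmhofer and E. Seiler. Proof of chiral symmetry breaking in strongly coupled lattice gauge theory. \emph{Comm. Math. Phys.} \textbf{139} (1991), 395; erratum \textbf{146} (1992), 637.
\bibitem{ssz24} H. Shen, S. A. Smith and R. Zhu. A new derivation of the finite $N$ master loop equation for lattice Yang--Mills. \emph{Electron. J. Probab.} \textbf{29} (2024).
\bibitem{simon93} B. Simon. \emph{The statistical mechanics of lattice gases}, Vol. I. Princeton University Press, 1993.
\bibitem{timar13} \'A. Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} \textbf{141} (2013), 475.
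\bibitem{weingarten83} D. Weingarten. Mass inequalities for quantum chromodynamics. \emph{Phys. Rev. Lett.} \textbf{51} (1983), 1830.
\bibitem{witten79} E. Witten. Baryons in the $1/N$ expansion. \emph{Nucl. Phys. B} \textbf{160} (1979), 57.
\end{thebibliography}

\end{document}
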